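# Fermion-induced vortex interactions to all orders in the flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vortex strings in the 3+1 dimensional Abelian Higgs model with charged Dirac fermions. In the dual two-form description, the fermion loop has been kept only to second order in the fields. This truncation is uncontrolled, because a string carries an Aharonov-Bohm flux of order one. We compute the loop to all orders for two straight strings of arbitrary flux, radial profile and relative angle. Parallel strings of like flux repel at every distance at which their fields do not overlap, and spreading the flux strengthens the repulsion. For massless fermions, vortices of fractional flux have an unscreened potential $C/d^2$ per unit length, with $C$ independent of the core. For a condensate of Cooper pairs and massive fermions, distant strings also repel at right angles, where the second-order force vanishes identically. We further show that the Coulomb potential previously reported between the electrons is absent.

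**Keywords:** Boson-fermion model, vortex-fermion interaction, dual field theory, fermion determinant.

## I. MOTIVATION

Magnetic flux is squeezed into quantized tubes in type-II superconductors [1] and in spontaneously broken gauge theories [2]. Classically the field of a tube is screened, and so is the force between two tubes. A charged fermion, however, detects a tube at any distance through the Aharonov-Bohm phase. If the condensate has charge $q$ and the fermion has charge $e$, a string of winding number $n$ carries $\alpha=ne/q$ fermionic flux quanta. For Cooper pairs $\alpha=n/2$, however weak the coupling.

Mukherjee and Lahiri [3] dualized this system and showed that the two-form field $B_{\mu\nu}$ acquires the nonlocal coupling to fermions proposed in [4]. They evaluated the fermion loop at second order in the fields and at small momentum, and found an induced $B\wedge F$ term. From it they obtained a Yukawa force between strings and a weak Coulomb force between electrons. The dual theory has since been applied to fermion pairing [5], and to flux attachment and axion electrodynamics [6].

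More is known about the loop outside the dual formulation. The force between thin parallel strings has been calculated perturbatively [7]. For point fluxes in a plane, the full determinant is the tau function of Sato, Miwa and Jimbo [8]. It has a Fredholm representation [9] and is a sine-Gordon correlation function [9,10]. An integral over the mass lifts planar determinants to four dimensions [11]. Tubes of finite thickness have been studied numerically [12,13]. In [12], a comparison of coincident and separated tubes suggested that like fluxes attract in 3+1 dimensions.

Our goal is the force law to all orders in the flux, for strings which need be neither thin nor parallel. We use the scattering method of Casimir physics [14]. The new ingredient is an exact vortex-fermion amplitude for an arbitrary radial profile, whose positivity properties fix the sign of the force. To our knowledge, the resulting force laws for thick and for crossed strings have not been obtained before.

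In Sec. II we identify the complete one-loop term of the dual theory and correct the second-order force laws. Sec. III derives the amplitude, and Sec. IV builds the two-string determinant from it. Parallel and crossed strings are treated in Secs. V and VI.

## II. DUAL LAGRANGIAN AND THE FERMION LOOP

With the Higgs modulus frozen at $v$, and with $M=qv$, the dual Lagrangian of [3] is

$$
\mathscr L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac1{12}H_{\mu\nu\lambda}\Big(1+\frac{M^2}{\Box}\Big)H^{\mu\nu\lambda}-\tfrac v2B_{\mu\nu}\Sigma^{\mu\nu}+\bar\psi(i\gamma^\mu\partial_\mu-m-e\gamma^\mu\mathcal A_\mu)\psi. \tag{1}
$$

Here $\mathcal A_\mu=A_\mu+M\Box^{-1}h_\mu$ and $h_\mu=\frac12\varepsilon_{\mu\nu\rho\lambda}\partial^\nu B^{\rho\lambda}$. The world sheet current $\Sigma^{\rho\lambda}=\varepsilon^{\mu\nu\rho\lambda}\partial_\mu\partial_\nu\chi^s$ is built from the singular part of the Higgs phase.

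Let us use $\mathcal A$ as the integration variable in place of $A$. Since $H^2=-6h^2$, the nonlocal terms cancel, and the bosonic part becomes

$$
-\tfrac14F(\mathcal A)^2-\tfrac12h^2-h^\mu(M\mathcal A_\mu+v\partial_\mu\chi^s). \tag{2}
$$

Integrating over the transverse field $h$ and writing $a=e\mathcal A$, we get

$$
\mathscr L=\frac1{e^2}\Big[-\tfrac14F(a)^2+\tfrac12M^2\Big(a+\frac eq\partial\chi^s\Big)_T^2\Big]+\bar\psi(i\gamma^\mu\partial_\mu-m-\gamma^\mu a_\mu)\psi, \tag{3}
$$

where $T$ denotes the transverse part.

Suppose first that only the vacuum polarization $\Pi(p^2)$ is kept. It multiplies the Maxwell term by $1+\Pi$. For a conserved fermion current $J$, and with $s=v(\partial\chi^s)_T$, the Gaussian integral gives

$$
S_2=\int\!\frac{d^4p}{(2\pi)^4}\,\frac{\frac12e^2J\cdot J-eM\,s\cdot J-\frac14v^2(1+\Pi)\Sigma_{\mu\nu}\Sigma^{\mu\nu}}{(1+\Pi)p^2-M^2}. \tag{4}
$$

The coefficient of $J\cdot J$ has no pole at $p^2=0$, so there is no Coulomb force. In [3], where $\Pi$ is a constant $Z$, such a pole appears because the coefficient $eM$ of the nonlocal coupling is replaced by $e_RM_R\simeq eM/(1+Z)$. This spoils the cancellation between $A$ and $B$ exchange, which was noted at tree level in [5]. The induced $B\wedge F$ term does add $Z^2M^2/(1+Z)$ to the corrected Meissner coefficient $(1-Z)M^2$. But the sum is $M^2/(1+Z)$, so the mass is lower than $M$.

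Now expand Eq. (3) in $e^2$ at fixed $M$, $m$ and $e/q$. The term of order $e^{-2}$ is the London action. The bosonic action is quadratic, so its fluctuation determinant does not depend on the strings. The term of order $e^0$ is therefore the *entire* fermion determinant in the London field. That field is of order one, and diagrams with any number of legs contribute at the same order.

For two strings, the one-loop interaction is thus the Euclidean action

$$
W=-\ln\frac{\det D[a_1+a_2]\,\det D[0]}{\det D[a_1]\,\det D[a_2]},\qquad D[a]=\gamma\cdot(\partial+ia)+m. \tag{5}
$$

We describe a straight vortex by $a=(\alpha-\Delta(r))\,d\varphi$, where $\alpha>0$ is the total flux and $\Delta(r)$ is the flux outside the radius $r$. Its field $b=-\Delta'/r$ is smooth and non-negative, and otherwise arbitrary. We first assume that $\Delta=0$ for $r\ge R$, and restore the exponential tails in Sec. V. The fractional part of $\alpha$ is denoted by $\beta\in[0,1)$.

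## III. VORTEX-FERMION AMPLITUDE

Let the string be perpendicular to the $xy$ plane. Fix the Euclidean momentum $k$ along its world sheet, and set $\mu=\sqrt{m^2+k^2}>0$. The operator $\gamma_xD$ contains only the matrices $i\gamma_x\gamma_y$ and $\gamma_x(i\gamma\cdot k+m)/\mu$. These are Hermitian, anticommute and square to one. The problem therefore reduces to two copies of the planar operator

$$
D_\mu=\sigma_1(\partial_x+ia_x)+\sigma_2(\partial_y+ia_y)+\mu. \tag{6}
$$

Since $D_\mu-\mu$ is anti-Hermitian, $D_\mu$ has a bounded inverse in every background.

For the partial wave $(f_\nu e^{il\varphi},-g_\nu e^{i(l+1)\varphi})$, with $\nu=l+\alpha$, the Dirac equation reads

$$
f_\nu'=\frac{\nu-\Delta}{r}f_\nu+\mu g_\nu,\qquad g_\nu'=\mu f_\nu-\frac{\nu+1-\Delta}{r}g_\nu. \tag{7}
$$

The regular solution starts as $f_\nu\propto r^{|l|}$, $g_\nu\propto r^{|l+1|}$, with both coefficients positive. It stays positive, because at a first zero of either function that function would have a positive derivative. The functions $\xi=f_\nu$ (upper sign) and $\xi=g_{\nu-1}$ (lower sign) satisfy

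$$
\frac1r(r\xi')'=\Big[\mu^2\pm b+\frac{(\nu-\Delta)^2}{r^2}\Big]\xi. \tag{8}
$$

For $\Delta=0$, one solution of Eq. (7) is $(K_\nu,-K_{\nu+1})$, with argument $\mu r$. As a second solution $(f^0,g^0)$ we take $(I_\nu,I_{\nu+1})$ for $\nu\ge0$, and $(I_{-\nu},I_{-\nu-1})$ for $\nu<0$. These are positive, and are the known wave functions of a thin string [15]. Outside the core, the coefficient of $(f^0,g^0)$ in the regular solution is $\mu r(f_\nu K_{\nu+1}+g_\nu K_\nu)>0$. We can therefore normalize the solution so that

$$
f_\nu=I_{|\nu|}-c_\nu K_\nu,\qquad g_\nu=g^0+c_\nu K_{\nu+1}\qquad(r\ge R). \tag{9}
$$

Now compare two profiles $\Delta$ and $\tilde\Delta$ with the same total flux. Eq. (7) gives

$$
[r(\tilde fg-\tilde gf)]'=(\Delta-\tilde\Delta)(\tilde fg+\tilde gf).
$$

The quantity in square brackets vanishes at the origin and equals $(c_\nu-\tilde c_\nu)/\mu$ outside both cores. Hence

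$$
c_\nu-\tilde c_\nu=\mu\int_0^\infty dr\,(\Delta-\tilde\Delta)(\tilde fg+\tilde gf). \tag{10}
$$

So every $c_\nu$ increases when flux is moved outwards. The same identity holds when the second string is thin, with $\tilde\Delta=0$ and $\tilde c_\nu=0$. Together with $f_\nu(R)>0$, it gives

$$
0<c_\nu<\frac{I_{|\nu|}(\mu R)}{K_\nu(\mu R)}. \tag{11}
$$

Next we sum the partial waves with weights $e^{(\nu+1/2)\theta}$. The sum converges, since $f_\nu$ increases with $r$ by Eq. (8) and is less than $I_{|\nu|}$ outside the core. We gauge $a$ away everywhere except in the core and in a half-strip around the negative $x$ axis. Outside these regions, $e^{il\varphi}$ becomes $e^{i\nu\varphi}$ with $|\varphi|<\pi$.

Schläfli's formula is

$$
I_{|\nu|}(z)=\int_{-\pi}^{\pi}\frac{dt}{2\pi}e^{z\cos t-i\nu t}-\frac{\sin\pi|\nu|}{\pi}\int_0^\infty dt\,e^{-z\cosh t-|\nu|t}.
$$

When it is summed against $e^{i\nu\varphi}$, the first term is a Fourier series and the second gives two geometric series. Continuing $i\varphi$ to any $\zeta$ with $|\mathrm{Im}\,\zeta|<\pi$, we find

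$$
\sum_\nu I_{|\nu|}(z)e^{\nu\zeta}=e^{z\cosh\zeta}-\frac{\sin\pi\beta}{\pi}\int_{-\infty}^\infty dt\,e^{-z\cosh t}\frac{e^{\beta(\zeta-t)}}{1+e^{\zeta-t}}. \tag{12}
$$

We set $\zeta=\theta+i\varphi$. For $x>0$ we may shift the contour to $t=\theta'+i\varphi$, both here and in $K_\nu(z)=\frac12\int dt\,e^{-z\cosh t-\nu t}$. The Dirac equation determines the lower component from the upper one. For $x>R$ the solution is then

$$
u(\theta)e^{\mu(x\cosh\theta+iy\sinh\theta)}-\int d\theta'\,G(\theta-\theta')\,w(\theta')e^{-\mu(x\cosh\theta'+iy\sinh\theta')}, \tag{13}
$$

where $u=(e^{\theta/2},-e^{-\theta/2})$, $w=(e^{\theta/2},e^{-\theta/2})$ and

$$
\boxed{G(\theta)=\frac{\sin\pi\beta}{2\pi}\frac{e^{\beta\theta}}{\cosh(\theta/2)}+\frac12\sum_\nu c_\nu e^{(\nu+1/2)\theta}.} \tag{14}
$$

By Eqs. (11) and (12), the solution differs from the incoming wave by a function that decays exponentially in every direction. This includes the half-strip, where the incoming wave itself decays. Since $D_\mu$ is invertible, it is the unique scattering solution.

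We call the first term of Eq. (14) $G^0$. It is the known form factor of a point flux [9], and Eq. (11) shows that $G>G^0\ge0$. The reflection $y\to-y$, $\psi\to\sigma_1\psi$ shows that the antivortex has amplitude $-G(-\theta)$.

We will need a bound on $G$. For $\lambda\ge0$, the Wronskian and recurrence relations give

$$
\frac1{I_\lambda K_\lambda}=z\frac{I_{\lambda+1}}{I_\lambda}+2\lambda+z\frac{K_{\lambda-1}}{K_\lambda}\le2\lambda+2z+1,
$$

where we used $K_{\lambda-1}/K_\lambda\le K_1/K_0\le1+1/(2z)$. Thus $c_\nu\le(2j+3+2z)I_j(z)^2$, with $z=\mu R$ and $j=\lfloor|\nu|\rfloor$. Each $j$ occurs at most twice. Using $2jI_j\le zI_{j-1}$ and $\sum_{j\ge0}I_je^{j|\theta|/2}\le e^{z\cosh(\theta/2)}$, we obtain

$$
G(\theta)\le4(1+\mu R)\exp\big(2|\theta|+2\mu R\cosh(\theta/2)\big). \tag{15}
$$

A second form of the amplitude is also useful. Let $\Phi(\mu,\theta)=2\pi\cosh(\theta/2)G(\theta)$. Outside the core,

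$$
g_{\nu-1}=I_{|\nu|}+\hat c_\nu K_\nu,\qquad \hat c_\nu=c_{\nu-1}+\frac2\pi\sin\pi\beta\;\delta_{\nu\beta}.
$$

By Eq. (14), the coefficient of $e^{\nu\theta}$ in $\Phi$ is $\frac\pi2(c_\nu+\hat c_\nu)$. But $c_\nu+\hat c_\nu$ is the exterior value of $r(f_\nu'g_{\nu-1}-g_{\nu-1}'f_\nu)$, whose derivative is $2rbf_\nu g_{\nu-1}$ by Eq. (8). Therefore

$$
\Phi(\mu,\theta)=\sum_\nu\Phi_\nu e^{\nu\theta},\qquad\Phi_\nu=\pi\int_0^R r\,dr\;b\,f_\nu g_{\nu-1}>0. \tag{16}
$$

At first order in the flux, $\Phi=\pi\int r\,dr\,b\,I_0(2\mu r\cosh\frac\theta2)$. This is the Fourier transform of the field at the momentum of the pair, up to a constant, and so reproduces the linear vortex-fermion vertex.

If $2\alpha$ is an integer, as it is for Cooper pairs, then $\nu$ and $-\nu$ both occur. Take $\nu>0$, and let $\xi_\pm$ be either $f_{\pm\nu}$ or $g_{\pm\nu-1}$. Eq. (8) gives

$$
[r(\xi_-'\xi_+-\xi_+'\xi_-)]'=\frac{4\nu\Delta}{r}\,\xi_+\xi_-.
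$$

The bracket vanishes at the origin, so $\xi_-/\xi_+$ is strictly increasing. This ratio tends to 1 at infinity, hence $\xi_-<\xi_+$, and

$$
\Phi_\nu>\Phi_{-\nu}\qquad(\nu>0,\ 2\alpha\in\mathbb Z). \tag{17}
$$

## IV. INDUCED VORTEX-VORTEX TERM

Take two straight strings perpendicular to the $x$ axis, passing through $x=0$ and $x=d$. Let $d=d_1+d_2$ with $d_i>R_i$. We let the gauge strip of the first string run to $x=-\infty$, and that of the second to $x=+\infty$. The perturbations $Q_i=i\gamma\cdot a_i$ are then supported on opposite sides of the plane $x=d_1$, and local counterterms cancel in Eq. (5).

With $S=D[0]^{-1}$ and $T_i=Q_i(1+SQ_i)^{-1}$, we have the identity

$$
1+SQ_1+SQ_2=(1+SQ_1)(1-ST_1ST_2)(1+SQ_2). \tag{18}
$$

The ratio in Eq. (5) is therefore $\det(1-ST_1ST_2)$ [14]. At fixed values of the conserved momenta, the kernel of $S$ between the two supports is smooth and decays exponentially, so this is a Fredholm determinant. It is also the limit obtained when the strips end on distant compensating strings. It never vanishes, because the left side of Eq. (18) and the two outer factors are invertible.

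Let $p$ be the Euclidean three-momentum in the plane $x=d_1$, including the frequency, and let $E=\sqrt{p^2+m^2}$. Free waves obey $\partial_x\psi=-\mathcal H\psi$, with $\mathcal H=\gamma_x(i\gamma\cdot p+m)$. The projectors $P_\pm=\frac12(1\pm\mathcal H/E)$ select the waves decaying to the right and to the left. For $x\gtrless x'$ the propagator is $\pm e^{-E|x-x'|}P_\pm\gamma_x$, which factorizes across the plane. Cyclicity of the determinant then gives

$$
W=-\ln\det(1-\mathcal R_2\mathcal R_1), \tag{19}
$$

where $\mathcal R_i$ maps an incoming wave $\psi$ on the plane to the scattered wave $-ST_i\psi$.

We can read off $\mathcal R_1$ from Eq. (13). The incoming and outgoing $y$ momenta there are $p_y=\mu\sinh\theta$ and $p_y'=-\mu\sinh\theta'$, and $|d\theta'|=|dp_y'|/E'$. Also

$$
w(\theta')^\dagger u(\theta)=2\sinh\tfrac{\theta+\theta'}2,\qquad\text{so that}\qquad\frac{P_+(p')u(\theta)}{p_y-p_y'}=\frac{w(\theta')}{2E'\cosh\frac{\theta-\theta'}2}.
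$$

This lets us write the result without reference to a spinor basis. Define the unit vectors $n_i\perp\hat x$ so that $\hat x\times n_i$ points along the field of string $i$. Let $k$ be the part of $p$ orthogonal to $n_1$, and set $\tanh\eta=n_1\cdot p/E$. Then

$$
\boxed{\mathcal R_1(p',p)=\delta^2(k'-k)\,e^{-d_1(E+E')}\,\Phi_1(\mu,\eta+\eta')\,\frac{P_+(p')P_-(p)}{\pi\,n_1\cdot(p'-p)}.} \tag{20}
$$

A rotation by $\pi$ about a string acts on the planar spinors as $\sigma_3$, and exchanges $u$ with $w$. Hence $\mathcal R_2$ is given by the same formula with label $2$, with $n_1$ replaced by $-n_2$, and with $P_+\leftrightarrow P_-$. Eqs. (19) and (20) are the full one-loop interaction for any relative orientation.

## V. FORCE LAW FOR PARALLEL STRINGS

For parallel strings both reflections conserve $k$, and we can use Eq. (13) directly. The two copies of Eq. (6) give the measure $2\,d^2k/(2\pi)^2=\mu\,d\mu/\pi$. The energy per unit length is therefore

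$$
V(d)=-\frac1\pi\int_m^\infty\mu\,d\mu\,\ln\tau,\qquad\tau=\det(1-\mathsf A_2\mathsf A_1), \tag{21}
$$

$$
\mathsf A_i(\theta',\theta)=e^{-\mu d_i\cosh\theta'}\,G_i(\theta-\theta')\,e^{-\mu d_i\cosh\theta}. \tag{22}
$$

Since $2\cosh\frac{\theta-\theta'}2\le\cosh\theta+\cosh\theta'$, Eq. (15) shows that $\mathsf A_i$ is Hilbert-Schmidt whenever $d_i>R_i$.

The kernel of $\mathsf A_2\mathsf A_1$ is positive. By the Krein-Rutman theorem [16], the spectral radius of a compact operator with non-negative kernel is an eigenvalue, unless it is zero. Here the spectral radius is continuous in $d$ and tends to zero as $d\to\infty$. It cannot equal 1, since $\tau\ne0$. It is thus less than 1 for *all* $d>R_1+R_2$, and the expansion of the logarithm converges:

$$
-\ln\tau=\sum_{N=1}^\infty\frac1N\int d^{2N}\theta\;e^{-\mu d\sum_j\cosh\theta_j}\prod_{j=1}^NG_1(\theta_{2j-1}-\theta_{2j})\,G_2(\theta_{2j}-\theta_{2j+1}), \tag{23}
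$$

with $\theta_{2N+1}=\theta_1$.

Every term is a positive superposition of decaying exponentials in $d$. Let $\tau_0$ and $V_0$ denote the thin-string expressions, obtained by replacing $G_i$ with $G_i^0$. Since $G_i>G_i^0\ge0$, we conclude that

$$
\boxed{\Big(-\frac{\partial}{\partial d}\Big)^jV(d)>\Big(-\frac{\partial}{\partial d}\Big)^jV_0(d)\ge0,\qquad j=0,1,2,\dots,\quad d>R_1+R_2.} \tag{24}
$$

Like fluxes therefore repel, whatever their magnitudes and profiles, and for every $m\ge0$. (Finiteness at $m=0$ is shown below.) By Eq. (10), the force grows when the flux of either string is moved outwards. The argument applies to each $\mu$ separately. It thus also holds in 2+1 dimensions, and at any temperature for given profiles, since these only change the positive measure in Eq. (21).

The attraction inferred in [12] involves overlapping fields, for which the fermionic energy depends on the renormalization point. Eq. (24) shows that it does not extend to separated tubes.

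For a vortex and its antivortex we take $d_1=d_2$, so that $\mathsf A_2=-\mathsf A_1^T$ and $\tau=\det(1+\mathsf A_1^T\mathsf A_1)$. Increasing $d$ multiplies $\mathsf A_1$ on both sides by contractions, so $\tau$ decreases and the pair attracts. This agrees with the general theorem on mirror images [14].

For $m>0$ and large $d$, Eq. (15) bounds the terms with $N\ge2$ by $O(e^{-4md})$. Laplace's method applied to the first term gives

$$
V(d)=\Phi_1(m,0)\Phi_2(m,0)\,\frac{e^{-2md}}{4\pi^2d^2}\,\big[1+O(1/d)\big]. \tag{25}
$$

To reach $m=0$ we need control at small $\mu$. The squared planar operator has the two blocks $-(\nabla+ia)^2\pm b$. Their heat traces differ by the index term, which is additive in the flux and cancels in $\tau$. The Feynman-Kac formula for the upper block gives

$$
-\ln\tau=\int_0^\infty\frac{dt}{4\pi t^2}\,e^{-\mu^2t}\int d^2x\,\big\langle(1-X_1)(1-X_2)\big\rangle,\qquad X_i=e^{-i\oint a_i-\int_0^tb_i\,ds}. \tag{26}
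$$

The average is over Brownian loops of duration $t$ based at $x$. We have $|X_i|\le1$, and $X_i=1$ unless the convex hull of the loop meets core $i$. If $\rho$ is the greatest distance of the loop from its base point, it follows that

$$
-\ln\tau\le\int_0^\infty\frac{dt}{t^2}\,e^{-\mu^2t}\,\big\langle(\rho+R_1)^2\,\mathbf 1_{2\rho\ge d-R_1-R_2}\big\rangle. \tag{27}
$$

The variable $\rho/\sqrt t$ has a fixed distribution with Gaussian tails, so this bound is integrable against $\mu\,d\mu$. For $R_i\le d/3$ we may replace both radii by $d/3$, and the bound then depends only on $\mu d$.

We can now restore the tails. For a London string with a smoothed core, or a Nielsen-Olesen vortex [17], $b$ has bounded derivatives and $\Delta=O(e^{-\kappa r})$ for every $\kappa<M$. Multiply $\Delta$ by a smooth cutoff which decreases from 1 to 0 between $R-1/M$ and $R$. This produces a string of the kind treated above, and changes the field by $\delta a$ with $\int d^2x\,|\delta a|=O(e^{-\kappa R})$.

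The resulting change in energy is the integral of $\delta a$ against the induced current, averaged over the interpolating backgrounds. To bound this current, write $D_\mu=i\Lambda+\mu$. Up to a sign, the planar current is the diagonal of the kernel of $\Lambda(\Lambda^2+\mu^2)^{-1}$, traced with a Pauli matrix. Fix $\mu_0$ with $\mu_0^2>\sup|b|$ in all these backgrounds.

For $\mu\ge\mu_0$, the heat kernel expansion gives a term proportional to $\partial b/\mu^2$ and a uniform remainder $O(\mu^{-4})$. The first term is removed by charge renormalization. For $\mu<\mu_0$ we use

$$
\Big|\frac{\lambda}{\lambda^2+\mu^2}-\frac{\lambda}{\lambda^2+\mu_0^2}\Big|\le\frac{\mu_0^3}{\mu}\,(\lambda^2+\mu_0^2)^{-3/2}. \tag{28}
$$

The diagonal of $(\Lambda^2+\mu_0^2)^{-3/2}$ is bounded, because $e^{-t\Lambda^2}(x,x)\le e^{t\sup|b|}/(4\pi t)$. The planar current is therefore $O(1/\mu)$. Its integral against $\mu\,d\mu$ is bounded uniformly in position, $R$ and $d$, even for $m=0$. If $V^{(R)}$ is the potential of the truncated strings, we thus have

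$$
V(d)=V^{(R)}(d)+O(e^{-\kappa R}),\qquad R<d/2. \tag{29}
$$

For $0<4m<M$, take $R$ just below $d/2$ and choose $\kappa>4m$. Eq. (24) and the first term of $V_0$ then give

$$
\liminf_{d\to\infty}\;d^2e^{2md}\,V(d)\ge\frac{\sin\pi\beta_1\sin\pi\beta_2}{4\pi^2}. \tag{30}
$$

For fractional flux, the loop thus has a longer range than the classical potential, which is proportional to $K_0(Md)$.

For $m=0$, take $R=\sqrt{d/M}$, so that the error in Eq. (29) is $o(d^{-2})$. At fixed $z=\mu d$ we have $\mu R\to0$. Eqs. (11) and (15) then show that $\mathsf A_i$ tends to its thin-string value in Hilbert-Schmidt norm, so $\tau\to\tau_0(z)$. Eq. (27) allows the limit to be taken under the integral:

$$
\boxed{\lim_{d\to\infty}d^2V(d)=C(\beta_1,\beta_2)=-\frac1\pi\int_0^\infty z\,dz\,\ln\tau_0(z)\qquad(m=0).} \tag{31}
$$

The coefficient is independent of $M$, of the Higgs mass and of the integer parts of the fluxes.

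The first term of Eq. (23) is $2\int d\theta\,K_0(2z\cosh\frac\theta2)\,G_1(\theta)G_2(-\theta)$. Integrating it over $z$, and writing $\epsilon=\beta_1-\beta_2$, we get

$$
C\ge\frac{\sin\pi\beta_1\sin\pi\beta_2}{8\pi^3}\int\frac{e^{\epsilon\theta}d\theta}{\cosh^4(\theta/2)}=\frac{\sin\pi\beta_1\sin\pi\beta_2}{3\pi^3}\,\frac{\pi\epsilon(1-\epsilon^2)}{\sin\pi\epsilon}. \tag{32}
$$

For small fluxes this is $\alpha_1\alpha_2/(3\pi)$, which is also what the logarithm in $\Pi$ gives.

For $\beta_1=\beta_2=\frac12$ we can bound the remaining terms too. The factors $e^{\beta\theta}$ cancel around the cycle in Eq. (23), so $\tau_0=\det(1-\mathsf A^2)$ with the symmetric kernel

$$
\mathsf A(\theta',\theta)=\frac{e^{-z(\cosh\theta+\cosh\theta')/2}}{2\pi\cosh\frac{\theta-\theta'}2}.
$$

The convolution in this kernel has norm 1. The eigenvalues $\lambda$ of $\mathsf A^2$ therefore satisfy $\lambda\le e^{-2z}$, so that $(1-\lambda)^{-1}\le1+1/(2z)$. Their sum is at most $2K_0(2z)/\pi^2$.

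Comparing Taylor coefficients gives $-\ln(1-\lambda)\le\lambda+\frac12\lambda^2(1-\lambda)^{-2/3}$. The terms with $N\ge2$ thus contribute at most

$$
\frac2{\pi^5}\int_0^\infty z\,dz\,K_0(2z)^2\Big(1+\frac1{2z}\Big)^{2/3}\le\frac{(1+\pi^2/2)^{2/3}}{4\pi^5}<\frac1{12\pi^3}.
$$

Here we used Jensen's inequality, with $\int zK_0(2z)^2dz=1/8$ and $\int K_0(2z)^2dz=\pi^2/8$. Hence

$$
\frac1{3\pi^3}<C(\tfrac12,\tfrac12)<\frac5{12\pi^3}. \tag{33}
$$

For elementary vortices of a Cooper pair condensate, the second-order value $1/(12\pi)$ is too large by a factor between 1.97 and 2.47. For even winding numbers, second order predicts a $1/d^2$ tail where the exact coefficient is zero.

## VI. FORCE LAW FOR CROSSED STRINGS

Let the two magnetic fields make an angle $0<\Theta<\pi$. We take $m>0$ and cores of finite radius. Only the frequency $\omega$ is conserved, and the total interaction energy is

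$$
U=-\int\frac{d\omega}{2\pi}\,\ln\det(1-\mathcal R_2\mathcal R_1)_\omega .
$$

At fixed $\omega$, each $\mathcal R_i$ contains one delta function. In the product these fix the intermediate momentum, with Jacobian $1/\sin\Theta$, and leave a continuous kernel.

We have $\|P_+(p')P_-(p)\|\le|p'-p|/(2m)$. By Eq. (15), the function multiplying the delta function in $\mathcal R_i$ is then bounded by a polynomial in $E$ and $E'$ times $e^{-(d_i-R_i)(E+E')}$. For any fixed $d_0>R_1+R_2$, the Hilbert-Schmidt norm of the product is consequently $O(e^{-2(d-d_0)\sqrt{m^2+\omega^2}})$. All terms of the logarithm beyond the first thus contribute $O(e^{-4md})$. These bounds also hold for complex $d$, so the estimate may be differentiated.

In the first term, the trace sets $p'=p$. The projector quotients in $\mathcal R_1$ and $\mathcal R_2$ become $(\partial_1P_+)P_-$ and $(\partial_2P_+)P_+$, where $\partial_i=n_i\cdot\partial_p$. With $\tanh\eta_i=n_i\cdot p/E$, the Dirac trace is

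$$
\mathrm{tr}\,[(\partial_2P_+)P_+(\partial_1P_+)P_-]=\frac{\cos\Theta-\tanh\eta_1\tanh\eta_2}{2E^2}.
$$

Writing $\mu_i=E/\cosh\eta_i$, we arrive at

$$
U=\frac1{4\pi^3\sin\Theta}\int\frac{d^3p}{E^2}\,e^{-2Ed}\,\Phi_1(\mu_1,2\eta_1)\,\Phi_2(\mu_2,-2\eta_2)\,(\cos\Theta-\tanh\eta_1\tanh\eta_2)+O(e^{-4md}). \tag{34}
$$

As a check, put $\Phi_i=\pi\alpha_i$ and $m=0$ in the integral. It gives $\alpha_1\alpha_2\cot\Theta/(3d)$. The logarithm in $\Pi$ corresponds to the static kernel $1/(24\pi^3r^3)$ between the two fields, and integrating this along both strings gives the same value.

For $\Theta\ne\pi/2$, Laplace's method gives

$$
U=\Phi_1(m,0)\Phi_2(m,0)\,\frac{m\,e^{-2md}}{4(\pi md)^{3/2}}\,\cot\Theta\;\big[1+O(1/d)\big]. \tag{35}
$$

At $\Theta=\pi/2$ the contraction $\Sigma_1^{\mu\nu}\Sigma_{2\,\mu\nu}$ vanishes. The quadratic action (4) then gives no force, for any $\Pi$. In Eq. (34), however, $n_1\cdot p$ and $n_2\cdot p$ can be reflected independently, and the parts of $\Phi_i$ odd in $\theta$ survive. The integrand becomes

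$$
\frac{e^{-2Ed}}{E^2}\prod_{i=1,2}\tanh\eta_i\;\Phi_i^{\rm odd}(\mu_i,2\eta_i).
$$

When $2\alpha_i$ is an integer, $\Phi^{\rm odd}=\sum_{\nu>0}(\Phi_\nu-\Phi_{-\nu})\sinh\nu\theta$. By Eq. (17), each factor of the product is then positive for $\eta_i\ne0$, and so is $\Phi_i'=\partial_\theta\Phi_i(m,0)$. At large $d$ the $\eta_i$ become independent Gaussian variables of variance $1/(2md)$, and we find

$$
\boxed{U\big|_{\Theta=\pi/2}=\Phi_1'\Phi_2'\,\frac{m\,e^{-2md}}{4\pi^{3/2}(md)^{7/2}}\,\big[1+O(1/d)\big],\qquad\Phi_1'\Phi_2'>0.} \tag{36}
$$

Distant perpendicular strings in a Cooper pair condensate therefore repel, for all winding numbers and core profiles. For thin strings of odd winding number, $\Phi_i'=\frac12$.

## VII. CONCLUSION

We have evaluated the fermion loop of the dual boson-fermion model for two straight strings, without expanding in the flux or in derivatives. A single amplitude, Eq. (14), determines the interaction at every angle.

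The positivity of this amplitude makes the force between separated parallel strings repulsive, and makes thin strings the least repulsive. For massless fermions and fractional flux, the Yukawa potential of [3] gives way at large distance to a universal $1/d^2$ law. The asymmetry of the amplitude produces a force between perpendicular strings which the quadratic action misses entirely. The electrons themselves remain screened by the one-loop propagator.

The results hold at one fermion loop and zero density, for fermions coupled only through the gauge field and for superposed string fields. The sign for parallel strings holds at all distances when the fields do not overlap, and up to the error in Eq. (29) when they have exponential tails. For crossed strings we have determined the sign only at large distance. The long-range effects require light fermions, and are negligible for the vacuum fluctuations of electrons in an ordinary superconductor. A Fermi sea, a pairing coupling and curved world sheets remain to be included.
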